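\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Rank}{\textsc{RankCPD}}
\newcommand{\Online}{\textsc{OnlineRankCPD}}

\begin{document}
\title{Optimal private change-point detection in unknown distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A change-point estimator receives independent observations whose distribution switches from $P_0$ to $P_1$, and must locate the switch. Cummings, Krehbiel, Lut and Zhang gave a differentially private estimator for unknown $P_0$ and $P_1$. It needs a nonzero Mann-Whitney gap, and its error bound deteriorates polynomially as the change approaches an end of the sample. We give a polynomial-time $\eps$-differentially private estimator with no parameter other than $\eps$. For distributions at Kolmogorov-Smirnov distance $\kappa$, its error is $O((\kappa^{-2}+(\eps\kappa)^{-1})\log(1/\beta))$ with probability $1-\beta$. This rate is minimax optimal, and so is the required distance between the change and the ends of the sample. The same estimator is instance optimal: for every pair $P_0\ne P_1$, given enough data on both sides of the change, it is within a universal constant of the best private estimator that knows both distributions. We also obtain an online algorithm with the minimax error.
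\end{abstract}

\section{Introduction}

In the \emph{change-point detection problem}, the first $k^*$ of $n$ data points come from a distribution $P_0$ and the others come from $P_1$. The analyst must estimate $k^*$. When the points are records of individuals, it is natural to require \emph{differential privacy} \cite{DMNS}. If $P_0$ and $P_1$ are known, the optimal private error is understood up to constants \cite{CKMSU}. We study the \emph{nonparametric} setting, in which neither is known.

Cummings, Krehbiel, Lut and Zhang \cite{CKLZ} introduced this private problem and addressed it by maximizing a noisy Mann-Whitney statistic. Suppose that $a=\Pr_{x\sim P_0,y\sim P_1}[x>y]>1/2$ and that $\gamma n\le k^*\le(1-\gamma)n$ for a known $\gamma$. Their main theorem says that, for any $c>1$, the error is
\begin{equation}\label{eq.old}
O_c\left(\max\left\{\frac1{\gamma^4(a-1/2)^2},\ \frac1{\eps\gamma(a-1/2)}\right\}^{c}\log\frac1\beta\right)
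\end{equation}
with probability $1-\beta$. One may ask whether $\gamma$ and $c$ belong in this bound, and what happens for changes with $a=1/2$, such as a change in the variance of a Gaussian. More fundamentally, one may ask whether ignorance of the distributions has to increase the error at all. We answer these questions.

\subsection{Our Results}

Let $m=\min\{k^*,n-k^*\}$, let $\kappa$ be the Kolmogorov-Smirnov distance between $P_0$ and $P_1$, and let $\eps\le1$.

In the offline setting we give Algorithm~\ref{alg.off}, \Rank, whose only inputs are the data and $\eps$. It is $\eps$-differentially private (Theorem~\ref{thm.priv}). By Theorem~\ref{thm.acc}(a), its error is
\begin{equation}\label{eq.new}
O\left(\Big(\frac1{\kappa^2}+\frac1{\eps\kappa}\Big)\log\frac1\beta\right)
\quad\text{when}\quad
m\ge C\Big(\frac1{\kappa^2}+\frac1{\eps\kappa}\Big)\Big(\log\frac1\beta+\log\log\Big(16\min\Big\{\frac1\kappa,\frac nm\Big\}\Big)\Big).
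\end{equation}
Since $\kappa\ge a-1/2$, this removes $\gamma$ and $c$ from \eqref{eq.old}. It also covers every pair $P_0\neq P_1$. Nothing is lost through the condition on $m$: it holds whenever the bound \eqref{eq.old}, with a large enough implied constant, is less than $n$.

The same algorithm adapts to the individual pair. For densities $p_0,p_1$ with respect to any common measure, put
\begin{equation}\label{eq.I}
I=\int\min\left\{\frac{(p_0-p_1)^2}{p_0+p_1},\ \eps|p_0-p_1|\right\}.
\end{equation}
Corollary~\ref{cor.inst} shows that the error is $O(I^{-1}\log(1/\beta))$, with a universal constant, once $m$ exceeds a threshold that does not depend on $n$. The threshold is explicit when the likelihood ratio is piecewise monotone.

In Section~\ref{s.online} we treat the online setting. Our algorithm needs no window size and no knowledge of the size or time of the change. It attains the error in \eqref{eq.new}, whereas the online bound of \cite{CKLZ} is \eqref{eq.old} with $\log(n/\beta)$ in place of $\log(1/\beta)$, for a window of size $n$.

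Section~\ref{s.lower} gives lower bounds. For small $\beta$, the error $I^{-1}\log(1/\beta)$ is unavoidable for every pair, even if the pair is known. The error in \eqref{eq.new} is minimax optimal, and both terms in its condition on $m$ are necessary, including the iterated logarithm. The threshold for instance optimality must depend on the complexity of the pair. We do not optimize constants, and they are large.

\subsection{Related work}

Private change-point detection began with \cite{CKMTZ}, for known distributions. Canonne, Kamath, McMillan, Smith and Ullman \cite{CKMSU} characterized the sample complexity of private simple hypothesis testing and deduced optimal change-point estimators for known distributions. Up to constants, $1/I$ is another expression for their sample complexity. Their reduction from change-point detection to testing requires pre- and post-change families that are separated in advance, which we do not have. We borrow their use of clamped scores, and Lemma~\ref{lem.change} is a variant of their coupling argument. Later work treats sequential detection with known distributions \cite{XZ} and the local model of privacy \cite{BY,YCSG}. We know of no improvement of \eqref{eq.old} in the central model.

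Without privacy, Kolmogorov-Smirnov statistics were used for this problem in \cite{Carlstein,Dumbgen}, and Madrid Padilla et al.\ \cite{MYWR} obtained rates that are minimax up to logarithmic factors. For a change in a sub-Gaussian mean, Verzelen et al.\ \cite{VFLR} proved that above an iterated-logarithm threshold the error does not depend on the position of the change. Bound \eqref{eq.new} is a private, distribution-free counterpart of their result.

Our statistic compares adjacent windows, as moving-sum procedures do \cite{EK}, and it averages exponential scores in the spirit of testing by betting \cite{SR}. Averaging over step functions of the ranks by dynamic programming appears in \cite{JYL}, and our weights are the fixed-share weights of \cite{HW}. The main new steps are a sensitivity bound for this average (Theorem~\ref{thm.priv}) and a description of its peak that does not depend on the complexity of the functions being averaged (Theorem~\ref{thm.peak}).

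\section{Preliminaries}

Throughout, $0<\eps\le1$ and $0<\beta\le1/2$. For a larger privacy parameter, run the algorithms with $\eps=1$. Logarithms are natural unless a base is shown. The letter $C$ denotes an absolute constant that may change from line to line.

\subsection{Change-point background}

In the \emph{change-point model}, $X=(x_1,\dots,x_n)$ has independent real entries, with $x_i\sim P_0$ for $i\le k^*$ and $x_i\sim P_1$ for $i>k^*$. Here $P_0\ne P_1$ and $k^*\in[n-1]$. Atoms are allowed.

\begin{definition}
An estimator $\tilde k$ is \emph{$(\alpha,\beta)$-accurate} if $\Pr[|\tilde k-k^*|>\alpha]\le\beta$, over the data and its own randomness.
\end{definition}

Write $m(k)=\min\{k,n-k\}$ and $m=m(k^*)$. With $F_0,F_1$ the distribution functions, put
\[
\kappa=\sup_z|F_0(z)-F_1(z)|,\qquad \rho=\min\{\kappa^2,\eps\kappa\},\qquad \Lambda=\log\log\big(16\min\{1/\kappa,\,n/m\}\big)\ge1 .
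\]
To see that $a-1/2\le\kappa$, let $\bar F_i(z)=(F_i(z)+F_i(z-))/2$ and note that $a\le\E_{P_0}\bar F_1$ and $\E_{P_0}\bar F_0=1/2$.

A \emph{$d$-step function} is constant on each part of a partition of $\R$ into at most $d$ intervals. The \emph{gain} of a function $g:\R\to[-\eps,\eps]$ is
\[
G(g)=\E_{P_0}[g-g^2]-\E_{P_1}[g+g^2]\ \le\ \min\{2\eps,1/2\}.
\]

\subsection{Differential privacy background}

\begin{definition}[\cite{DMNS}]
An algorithm $\cM$ is \emph{$\eps$-differentially private} if $\Pr[\cM(X)\in S]\le e^\eps\Pr[\cM(X')\in S]$ for all events $S$ and all $X,X'$ that differ in one entry.
\end{definition}

The \emph{sensitivity} of a function is the most it can change between two such databases. We use three standard facts.

\begin{theorem}[\cite{MT,DR}]\label{thm.dp}
\begin{enumerate}
\item[(a)] Sampling from a finite set with probabilities proportional to weights whose logarithms have sensitivity $\theta$ is $2\theta$-differentially private.
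\item[(b)] Privacy parameters add under adaptive composition.
\item[(c)] (\textsc{AboveThreshold}) Let the queries $f_t$ have sensitivity $1$, and let $\nu_0\sim\Lap(2/\eps)$ and $\nu_t\sim\Lap(4/\eps)$ be independent Laplace variables. The first $t$ with $f_t(X)+\nu_t>\nu_0$ is $\eps$-differentially private.
\end{enumerate}
\end{theorem}

\subsection{Concentration inequalities}

\begin{theorem}[Hoeffding \cite{Hoeffding}; see \cite{GN} for (b) with vectors]\label{thm.hoef}
\begin{enumerate}
\item[(a)] A sum of $t$ independent variables in $[-1,1]$ falls $x$ or more below its mean with probability at most $e^{-x^2/(2t)}$.
\item[(b)] Draw $t$ items from a finite list of vectors. The expectation of a convex function of their sum is no larger without replacement than with replacement.
\end{enumerate}
\end{theorem}

Below, $\sigma_1,\sigma_2,\dots$ are independent uniform signs. We use the standard symmetrization inequality
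\[
\E e^{\|\sum(X_i-\E X_i)\|}\le\E e^{2\|\sum\sigma_iX_i\|},
\]
valid for independent vectors $X_i$ and any seminorm. We also need a maximal inequality.

\begin{lemma}\label{lem.max}
Let $(M_t)$ be a finite vector-valued martingale and $\|\cdot\|$ a seminorm. If $\E e^{\|M_t\|}\le4e^{v_t}$ for a nondecreasing sequence of numbers $v_t\ge0$, then $\E\max_te^{\|M_t\|-2v_t}\le70$.
\end{lemma}

\begin{proof}
Group the times by $i=\lfloor v_t\rfloor$. Doob's $L^2$ inequality for the submartingale $e^{\|M_t\|/2}$ bounds the expected maximum of $e^{\|M_t\|}$ over group $i$ by $16e^{i+1}$. Finally, $\sum_{i\ge0}16e^{i+1-2i}<70$.
\end{proof}

\section{Offline private nonparametric change-point detection}

Section~\ref{s.stat} defines a rank statistic and shows that it peaks near $k^*$. Section~\ref{s.alg} locates the peak privately. We assume that $6$ divides $n$; discarding at most five final points affects only constants. Each point receives an independent uniform label in $[0,1]$, which is used to break ties when ranking. Set
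\[
K=2^{11},\qquad\eta=\eps/K .
\]

\subsection{Finite sample guarantee for the non-private statistic}\label{s.stat}

\paragraph{A fixed matching.}
Mark the indices $1,\dots,n$ as \emph{openers} and \emph{closers} according to the word $(\mathsf{OOC})^{n/6}(\mathsf{OCC})^{n/6}$. \emph{Edge} $e\in[n/2]$ joins the $e$th opener to the $e$th closer. Let $E_k$ be the set of edges whose opener is at most $k$ and whose closer exceeds $k$. Write $w_k=|E_k|$, $E^*=E_{k^*}$ and $w=w_{k^*}$.

An edge in $E^*$ joins a draw from $P_0$ to a draw from $P_1$. Every other edge joins two draws from the same distribution, and we call it \emph{null}.

\begin{lemma}\label{lem.geo}
For $k,k'\in[n-1]$, the set $E_k$ is an interval of edges, and:
\begin{enumerate}
\item[(i)] $m(k)/3\le w_k\le m(k)$;
\item[(ii)] $E_k\cap E_{k'}$ is an initial or final segment of $E_k$, and $|E_k\setminus E_{k'}|\ge\min\{w_k,\lfloor|k-k'|/3\rfloor\}$;
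\item[(iii)] if $E_k\cap E_{k'}\ne\emptyset$, then $w_{k'}\le2w_k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Edge $e$ lies in $E_k$ exactly when $e$ exceeds the number of closers in $[k]$ and is at most the number of openers in $[k]$. Reversing the word and exchanging its letters preserves it. So we may assume $k\le n/2$ in (i), and $k<k'$ in (ii) and (iii).

If $k=3i+j\le n/2$ with $j\in\{0,1,2\}$, then $w_k=i+j$, which gives (i). Now let $(k,k']$ contain $i$ openers and $j$ closers. No three consecutive letters are equal, so $j\ge\lfloor(k'-k)/3\rfloor$ and $i\le2j+2$. The set $E_k\setminus E_{k'}$ consists of the first $\min\{w_k,j\}$ edges of $E_k$, which gives (ii). In (iii) we have $j<w_k$, so $w_{k'}=w_k+i-j\le2w_k+1$.
\end{proof}

\paragraph{Scales.}
Let $l_0=\lceil\log_2(2/\eps)\rceil$ and $l_1=\lfloor\log_2\max_kw_k\rfloor$. For a \emph{scale} $l\in\{l_0,\dots,l_1\}$ define
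\[
\cB_l=\{k:2^l\le w_k<2^{l+1}\},\qquad\cC_l=\{k:2^{l-1}\le w_k<2^{l+2}\}.
\]
These sets are nonempty, because $w_1=1$ and $w_k$ moves in unit steps. Let $\cE_l$ consist of the edges among the first $12\cdot2^l$ or the last $12\cdot2^l$, and let $N=2|\cE_l|$. By Lemma~\ref{lem.geo}(i), every $k\in\cC_l$ satisfies
\[
m(k)<12\cdot2^l,\qquad E_k\subseteq\cE_l,\qquad 2w_k\le N\le96w_k .
\]
At scale $l$ we rank the $N$ data points at the endpoints of $\cE_l$. If the opener of $e$ has rank $s$ and its closer has rank $s'$, let $\xi_e\in\R^N$ have entry $+1$ at $s$, entry $-1$ at $s'$, and zeros elsewhere.

\paragraph{Tests.}
Let $\lambda_j=\eta2^{-j}$ for $0\le j\le J$, where $J\ge0$ is the least integer with $KN\lambda_J^2\le1$. Let $H_1,H_2,\dots$ be the following stationary Markov chain on $\mathcal V=\{-1,-1+1/N,\dots,1\}$. The state $H_1$ is uniform. At each step the state is resampled uniformly with probability $p=\eta/N$, and is copied otherwise.

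A \emph{test} $\phi$ consists of a sublinear function $f$ on $\R^N$, edge penalties $q_e$, and a weight $\mu_\phi$. For each amplitude $\lambda=\lambda_j$ we include:
\begin{itemize}
\item one \emph{threshold test}, with $f(\xi)=\lambda\max_{s}|\xi(1)+\dots+\xi(s)|$, $q_e=2\lambda^2$ and $\mu_\phi=2^{j-J-2}$;
\item for each $h\in\mathcal V^N$, a \emph{step test}, with $f(\xi)=\lambda\langle h,\xi\rangle$, $q_e=\lambda^2(h_s^2+h_{s'}^2)$ and $\mu_\phi=2^{j-J-2}\Pr[(H_1,\dots,H_N)=h]$.
\end{itemize}
The weights sum to less than $1$. For every test, $q_e\le2/K^2$ and $\|\xi\|=|f(\xi)|$ is a seminorm. For $E\subseteq\cE_l$ and $k\in\cC_l$ define
\[
S_\phi(E)=f\Big(\sum_{e\in E}\xi_e\Big)-K\sum_{e\in E}q_e,\qquad
W_l(k)=1+\sum_\phi\mu_\phi e^{S_\phi(E_k)},\qquad u_l(k)=\log W_l(k).
\]
For fixed $l,k,\lambda$, the forward recursion for the chain sums over all $h$ in $O(N^2)$ arithmetic operations. All the statistics therefore take $O(n^3\log n)$ operations.

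\begin{lemma}\label{lem.sign}
Fix a test and edge vectors $\xi_1,\dots,\xi_t$, possibly repeated, with penalties $q_1,\dots,q_t$. For $\theta\ge0$,
\[
\E\exp\Big(\theta\Big\|\sum_i\sigma_i\xi_i\Big\|\Big)\le4\exp\Big(\theta^2\sum_iq_i\Big).
\]
\end{lemma}

\begin{proof}
For a step test, use $e^{|x|}\le e^x+e^{-x}$, $\cosh x\le e^{x^2/2}$ and $\lambda^2(h_s-h_{s'})^2\le2q_i$.

For a threshold test, separate the $+1$ entries from the $-1$ entries. This gives $\|\sum\sigma_i\xi_i\|\le\lambda(R+R')$, where each of $R,R'$ is the maximum absolute value of a $t$-step simple random walk. The reflection principle gives $\E e^{yR}\le4e^{y^2t/2}$ for $y\ge0$. Cauchy-Schwarz with $y=2\theta\lambda$ finishes the proof.
\end{proof}

The next theorem says that moving away from $k^*$ reduces the statistic in proportion to the fraction of $E^*$ that is lost. A single random variable with bounded mean accounts for all fluctuations.

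\begin{theorem}\label{thm.peak}
Let $X$ follow the change-point model, and let $l$ be a scale.
\begin{enumerate}
\item[(a)] If $k^*\notin\cC_l$, then $\E\max_{k\in\cB_l}W_l(k)\le C$.
\item[(b)] If $k^*\in\cC_l$, there is a random variable $Z\ge1$ with $\E Z\le C$ such that for all $k\in\cC_l$,
\[
u_l(k)\le\Big(1-\frac34\tau_k\Big)u_l(k^*)+\log Z,\qquad\text{where }\tau_k=\frac{|E^*\setminus E_k|}{w}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We control the null edges and the edges of $E^*$ separately for each test, and then sum over tests.

\emph{Null edges.} Let $\cA'$ record the ordered pair of labelled points on each edge of $E^*$ and the unordered pair on each null edge. Given $\cA'$, the null vectors $\xi_e$ are fixed up to independent uniform signs, and their penalties are fixed. Put
\[
Y'_\phi=\max\Big\{1,\ \max_{k\in\cC_l}e^{S_\phi(E_k\setminus E^*)}\Big\}.
\]
Call an edge an \emph{anchor} if it is adjacent to the interval $E^*$, or if it lies in $\cE_l$ and its index is a multiple of $2^{l-1}$. There are at most $50$ anchors. By Lemma~\ref{lem.geo}(ii), a nonempty set $E_k\setminus E^*$ is an interval of null edges. It either equals $E_k$, and so has length at least $2^{l-1}$, or it is adjacent to $E^*$. In both cases it contains an anchor.

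Split the interval at that anchor. By subadditivity and $K\ge2$, its score is at most the sum of $\|\sum\xi_e\|-2\sum q_e$ over the two parts. For a fixed anchor, the left and right partial sums are independent martingales. Lemmas~\ref{lem.max} and~\ref{lem.sign} now give
\begin{equation}\label{eq.null}
\E[Y'_\phi\mid\cA']\le50\cdot70^2 .
\end{equation}
If $k^*\notin\cC_l$ and $k\in\cB_l$, then $E_k\cap E^*=\emptyset$, by Lemma~\ref{lem.geo}(iii) applied in both directions. Hence $\max_{\cB_l}W_l\le1+\sum_\phi\mu_\phi Y'_\phi$, which proves (a).

\emph{Edges of $E^*$.} Now let $k^*\in\cC_l$. Obtain $\cA$ from $\cA'$ by forgetting which edge of $E^*$ carries which ordered pair. Given $\cA$, these $w$ pairs appear in uniformly random order. The quantities $W^*=W_l(k^*)$, $S=S_\phi(E^*)$ and $Q=\sum_{e\in E^*}q_e$ are $\cA$-measurable.

List the vectors $(\xi_e,q_e)$, $e\in E^*$, in order as $\zeta_1,\dots,\zeta_w$. Let $\bar\zeta$ be their mean and let $b_t=\sum_{i\le t}(\zeta_i-\bar\zeta)$. Define the seminorm $\|(\xi,q)\|_*=\|\xi\|+K|q|$. Given $\cA$, the process $M_t=wb_t/(w-t)$, $0\le t\le w/2$, is a martingale, and $\|b_t\|_*\le\|M_t\|_*\le2\|b_t\|_*$.

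Let $(\xi'_i,q'_i)$, $i\le t$, be drawn from the list with replacement. Conditionally on $\cA$, Theorem~\ref{thm.hoef}(b) and symmetrization give the first inequality in
\[
\E e^{\|M_t\|_*}\le\E e^{4\|\sum\sigma_i\xi_i'\|+4K|\sum\sigma_iq_i'|}
\le\E\Big[\big(4e^{64\sum q_i'}\big)^{1/2}\big(2e^{32K^2\sum q_i'^2}\big)^{1/2}\Big]
\le3\,\E e^{64\sum q_i'}\le3e^{128tQ/w}.
\]
The second is Cauchy-Schwarz over the signs, with Lemma~\ref{lem.sign}. The last two use $q_i'\le2/K^2$ and $e^x\le1+2x$ on $[0,1]$. Apply Lemma~\ref{lem.max} to the list and to its reversal. Since $K/8=256$, we get
\begin{equation}\label{eq.bridge}
\E[Y''_\phi\mid\cA]\le140,\qquad\text{where}\quad Y''_\phi=\max_{0\le t\le w}\exp\Big(\|b_t\|_*-\frac K8\cdot\frac{\min\{t,w-t\}}{w}\,Q\Big).
\end{equation}
The variable $Y''_\phi$ is $\cA'$-measurable. By \eqref{eq.null} and \eqref{eq.bridge}, $Y_\phi=Y'_\phi Y''_\phi$ satisfies $\E[Y_\phi\mid\cA]\le C$.

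\emph{Summing over tests.} Fix $k\in\cC_l$, and put $\tau=\tau_k$ and $\tau_0=\min\{\tau,1-\tau\}$. By Lemma~\ref{lem.geo}(ii), the sum of the $\zeta_i$ over $E_k\cap E^*$ is either $(1-\tau)w\bar\zeta+b_{(1-\tau)w}$ or $(1-\tau)w\bar\zeta-b_{\tau w}$. The map $(\xi,q)\mapsto f(\xi)-Kq$ is sublinear and at most $\|\cdot\|_*$. Therefore
\[
S_\phi(E_k)\le(1-\tau)S+\tau_0KQ/8+\log Y_\phi .
\]
Let $S'=S/2+KQ/4$, which is the score on $E^*$ of the same test with half the amplitude. Let $T_\phi=\max\{0,S,S'\}$. Then
\[
(1-\tau)S+\tau_0KQ/8=(1-\tau-\tau_0/4)S+(\tau_0/2)S'\le(1-3\tau/4)T_\phi,
\]
because the two coefficients are nonnegative and sum to at most $1-3\tau/4$.

If $j<J$, the halved test is in our collection and has larger weight, so these tests contribute at most $W^*$ to $\sum\mu_\phi e^{S'}$. If $j=J$, then $KQ\le KN\lambda_J^2\le1$, so $e^{S'}\le2(1+e^S)$ and these tests contribute at most $2W^*$. Since $e^{T_\phi}\le1+e^S+e^{S'}$, we obtain $\sum\mu_\phi e^{T_\phi}\le4W^*$.

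For $0\le r\le1$ we have $e^{rT_\phi}\le(W^*)^r(1+e^{T_\phi}/W^*)$. It follows that $W_l(k)\le Z\cdot(W^*)^{1-3\tau/4}$, where
\[
Z=1+\sum_\phi\mu_\phi Y_\phi\big(1+e^{T_\phi}/W^*\big).
\]
This variable does not depend on $k$, and $\E[Z\mid\cA]\le C$.
\end{proof}

\subsection{Private offline algorithm}\label{s.alg}

The algorithm first chooses a scale, using the weights
\[
\pi_l=\tfrac14\min\{l-l_0+1,\ l_1-l+1\}^{-2},\qquad\textstyle\sum_l\pi_l<1 .
\]
It then chooses an index from a smoothed version of $u_l$. Smoothing gives the peak a definite width, so the sampling step loses no logarithmic factor. If $l_1<l_0$, the algorithm outputs $1$.

\begin{algorithm}[ht]
\caption{\Rank$(X,\eps)$}\label{alg.off}
\begin{algorithmic}
\State \textbf{Input:} database $X=(x_1,\dots,x_n)$, privacy parameter $\eps$.
\State Sample $l\in\{l_0,\dots,l_1\}$ with probability proportional to $\pi_l\max_{k\in\cB_l}W_l(k)$, and set $D=2^l$.
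\For{each $k\in[n-1]$ with $m(k)\le12D$}
\State $\bar u(k)=\max_{j\in\cC_l}\ \max\{0,\,1-|k-j|/D\}\cdot u_l(j)$
\EndFor
\State Output one of these indices $k$, with probability proportional to $e^{\bar u(k)}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.priv}
\Rank$(X,\eps)$ is $\eps$-differentially private.
\end{theorem}

\begin{proof}
Fix the tie-breaking labels. We show that each $u_l(k)$ has sensitivity at most $10\eta$. The same then holds for the logarithms of the weights in both sampling steps, and Theorem~\ref{thm.dp} gives privacy $40\eta\le\eps$.

Consider first a threshold test. Apart from the changed point, the initial segments of the rank order are the same sets for two neighboring databases. So its score changes by at most $\eta$.

For step tests, put $\theta=2\eta$. For a list of functions $a_s:\mathcal V\to[e^{-\theta},e^\theta]$, let $\Phi(a_1,\dots,a_t)=\E\prod_sa_s(H_s)$. The step tests of amplitude $\lambda$ contribute a fixed multiple of $\Phi(a_1,\dots,a_N)$ to $W_l(k)$. Here $a_s(v)=\exp(\pm\lambda v-K\lambda^2v^2)$ if the point of rank $s$ is an opener or closer, respectively, of an edge in $E_k$, and $a_s=1$ otherwise. Changing one data point deletes one entry of this list and reinserts it elsewhere. It is thus enough to show that an insertion multiplies $\Phi$ by a factor in $[(1-p)e^{-\theta},(1+2\theta)e^\theta]$, because the ratio of these endpoints is at most $e^{4\theta+2p}\le e^{10\eta}$.

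Replacing the inserted function by $1$ costs a factor $e^{\pm\theta}$. An entry $1$ at an end of the list has no effect, by stationarity. Otherwise, let $\Phi_0$ be the value before insertion, and let $\Phi_L,\Phi_R$ be the values of the sublists on the two sides of the insertion. Two steps of the chain are equivalent to one ordinary step with probability $1-p$ and a forced resampling with probability $p$. So the value after inserting $1$ is
\[
(1-p)\Phi_0+p\,\Phi_L\Phi_R .
\]
To bound the last term, pad the original list on the right with $1$'s. With probability $p(1-p)^i$, the first resampling after the left sublist follows exactly $i$ copying steps. Given this event, the expected product is at least $e^{-2\theta i}\Phi_L\Phi_R$. Indeed, the $i$ copied positions contribute at least $e^{-\theta i}$, and removing the first $i$ entries of the right sublist leaves a value of at least $e^{-\theta i}\Phi_R$. Summing over $i$,
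\[
\Phi_0\ge\frac{p\,\Phi_L\Phi_R}{1-(1-p)e^{-2\theta}}\ge\frac{p\,\Phi_L\Phi_R}{p+2\theta}.
\]
Hence the value after inserting $1$ lies between $(1-p)\Phi_0$ and $(1+2\theta)\Phi_0$.
\end{proof}

We now state the main theorem.

\begin{theorem}\label{thm.acc}
There is an absolute constant $C_0$ such that the following hold for data drawn from the change-point model, for all $P_0\ne P_1$, $n$, $k^*$, $\eps\in(0,1]$ and $\beta\in(0,1/2]$.
\begin{enumerate}
\item[(a)] If $m\rho\ge C_0(\Lambda+\log(1/\beta))$, then \Rank$(X,\eps)$ is $(\alpha,\beta)$-accurate with
\[
\alpha=C_0\max\Big\{\frac1{\kappa^2},\frac1{\eps\kappa}\Big\}\log\frac1\beta .
\]
\item[(b)] Let $g:\R\to[-\eps,\eps]$ be any $d$-step function with gain $G=G(g)>0$. If $mG\ge C_0(d\log m+\log(1/\beta))$, then \Rank$(X,\eps)$ is $(\alpha,\beta)$-accurate with $\alpha=C_0G^{-1}\log(1/\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
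We first show that a high peak implies accuracy, and then bound the height in each case. For large $C_0$, either hypothesis gives $w\ge m/3\ge4/\eps$. So $k^*\in\cB_{l^*}$ for some scale $l^*$, and $k^*\in\cC_l$ exactly when $|l-l^*|\le1$.

\emph{Claim.} Let $0<A\le1$ with $Aw\ge2$. Suppose that $\Pr[u_l(k^*)<Aw]\le\delta$ for each scale with $|l-l^*|\le1$. Then for $0\le\alpha\le m$,
\begin{equation}\label{eq.claim}
\Pr[|\tilde k-k^*|>\alpha]\le3\delta+Ce^{-Aw}/\pi_{l^*}+Ce^{-A\alpha/256}.
\end{equation}

Since $A\le1$, we may assume $\alpha\ge12$. We pay $3\delta$ to work on the event that $u_l(k^*)\ge Aw$ for all these scales. On this event, scale $l^*$ has sampling weight at least $\pi_{l^*}e^{Aw}$. By Theorem~\ref{thm.peak}(a), the scales with $|l-l^*|\ge2$ have expected total weight at most $C$. This gives the second term.

Now fix $l$ with $|l-l^*|\le1$, so that $D/2\le w<4D$. Put $u=u_l(k^*)\ge2$ and $x=u/D\ge A/2$. Taking $j=k^*$ in the definition of $\bar u$ gives $\bar u(k)\ge u-x|k-k^*|$. The $m$ indices from $k^*$ to the nearer end of the sample are all candidates, and $1/x\le D/2\le m$. Hence
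\begin{equation}\label{eq.near}
\sum_ke^{\bar u(k)}\ge e^{u-1}\lceil1/x\rceil\ge e^{u-1}(1+1/x)/2 .
\end{equation}

Next let $t=|k-k^*|\ge12$ and $j\in\cC_l$. If $|k-j|\ge t/2$, then the multiplier of $u_l(j)$ in $\bar u(k)$ is at most $1-\min\{1,t/(2D)\}$. Otherwise $|j-k^*|\ge t/2$, and Lemma~\ref{lem.geo}(ii) gives $\tau_j\ge\min\{1,t/(48D)\}$. Using Theorem~\ref{thm.peak}(b) in both cases,
\[
\bar u(k)\le u+\log Z-\frac x{64}\min\{t,48D\}.
\]
There are at most $24D$ candidates, and $\alpha\le m<12D$. Also $De^{-3xD/8}\le1/x$. Therefore
\[
\sum_{|k-k^*|>\alpha}e^{\bar u(k)}\le Ze^u\Big(2\sum_{t>\alpha}e^{-xt/64}+24De^{-3xD/4}\Big)\le CZe^u(1+1/x)e^{-x\alpha/128}.
\]
Divide by \eqref{eq.near}, use $x\ge A/2$ and $\E Z\le C$, and sum over the at most three scales. This proves the claim.

\emph{Part (a).} Choose $z$ with $|F_0(z)-F_1(z)|\ge3\kappa/4$. By Theorem~\ref{thm.hoef}(a), except with probability $\delta=e^{-w\kappa^2/32}$, the numbers of openers and of closers in $E^*$ with value at most $z$ differ by at least $\kappa w/2$.

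Take the threshold test with the largest amplitude $\lambda=\lambda_j\le\kappa/(8K)$. It exists because $\lambda_J^2\le1/(2Kw)$ and $w\kappa^2\ge32K$ for large $C_0$. We have $\lambda\ge\min\{\eta,\kappa/(16K)\}$, so
\[
S_\phi(E^*)\ge\lambda\kappa w/2-2K\lambda^2w\ge\lambda\kappa w/4\ge w\rho/(64K).
\]
Minimality of $J$, together with $N\le96w$ and $\lambda^2\le\rho/K^2$, gives $2^{J-j}\le\max\{1,2\lambda\sqrt{KN}\}\le\sqrt{w\rho}$. Thus
\[
u_l(k^*)\ge w\rho/(64K)-\log(4\sqrt{w\rho})\ge Aw\qquad\text{with }A=\rho/(128K),
\]
when $C_0$ is large. Moreover,
\[
l^*-l_0+1\le\log_2(\eps w)\le\log_2(w\rho/\kappa^2),\qquad l_1-l^*+1\le\log_2(6n/m).
\]
So $\log(1/\pi_{l^*})\le C+2\Lambda+2\log(w\rho)$. The stated $\alpha$ is at most $m$, and for large $C_0$ each term of \eqref{eq.claim} is at most $\beta/3$.

\emph{Part (b).} For an edge of $E^*$ with opener value $x$ and closer value $y$, put
\[
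z_e=\frac{g(x)-g(y)}2-\frac{g(x)^2+g(y)^2}4,\qquad V=\E_{P_0}g^2+\E_{P_1}g^2 .
\]
Then $\E z_e=G/2+V/4$, $|z_e|\le3/2$, and $\E z_e^2\le9V/8\le\frac92\E z_e$. From $e^{-r}\le1-r+r^2$ for $|r|\le1$ we get
\[
\E e^{-z_e/9}\le1-\E z_e/18\le e^{-G/36}.
\]
By Markov's inequality, $\sum_{E^*}z_e\ge wG/8$ except with probability $\delta=e^{-wG/72}$.

Take the step test with amplitude $\eta$ in which $h_s$ is the value of $g/(2\eps)$ at the point of rank $s$, rounded to $\mathcal V$. Without rounding, its score would be $K^{-1}\sum z_e$. Rounding changes the score by at most $3\eta\le1$. The sequence $h$ depends on the data, but it always has at most $d$ constant runs, so
\[
\mu_\phi\ge2^{-J-2}(1-p)^N\big(p/(2N+1)\big)^d .
\]
Since $2^J\le\sqrt N$, $N\le96m$ and $1/\eps\le m$, we have $\log(1/\mu_\phi)\le Cd\log m$. For large $C_0$ it follows that $u_l(k^*)\ge Aw$ with $A=G/(16K)$. Also $\log(1/\pi_{l^*})\le C\log m$. Again $\alpha\le m$, and each term of \eqref{eq.claim} is at most $\beta/3$.
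\end{proof}

In part (b), the complexity $d$ affects how much data is needed but not the error. This is what yields instance optimality.

\begin{corollary}\label{cor.inst}
For every $P_0\ne P_1$ and $\eps$ there is a finite $d$ with the following property. If $mI\ge C(d\log m+\log(1/\beta))$, then \Rank$(X,\eps)$ is $(CI^{-1}\log(1/\beta),\beta)$-accurate. Here $C$ is absolute and $I$ is given by \eqref{eq.I}. If $\R$ splits into $s$ intervals on each of which $p_0/p_1$ is monotone, then one can take $d\le Cs\log(4\eps/I)$.
\end{corollary}

\begin{proof}
Let $r=(p_0-p_1)/(p_0+p_1)$, so that $I=\int|p_0-p_1|\min\{|r|,\eps\}\le2\eps$. Define $g$ to have the sign of $r$, with $|g|$ obtained by rounding $\min\{|r|,\eps\}/2$ down to the set $\{0\}\cup\{\eps2^{-i}:i\ge0,\ \eps2^{-i}\ge I/16\}$. Then $\min\{|r|,\eps\}/4-I/16\le|g|\le|r|/2$, and so
\[
G(g)=\int\big(g(p_0-p_1)-g^2(p_0+p_1)\big)\ge\frac12\int|g|\,|p_0-p_1|\ge\frac I{16}.
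\]
The function $g$ is a monotone function of $r$ and takes $O(\log(4\eps/I))$ values. In the piecewise monotone case it is therefore a step function of the stated complexity. In general, $G$ is continuous in $L^1(P_0+P_1)$, where step functions are dense, so some step function bounded by $\eps$ has gain at least $I/32$. Apply Theorem~\ref{thm.acc}(b).
\end{proof}

For example, $s\le2$ for any two Gaussians. The first assertion of the corollary also applies to data in any standard Borel space, since a Borel injection into $\R$ preserves $I$.

\section{Online change-point detection}\label{s.online}

Now the points arrive one at a time. We use the odd-indexed points $y_i=x_{2i-1}$ to decide when to stop, and the even-indexed points $z_i=x_{2i}$ to estimate $k^*$. For $1\le v\le t/2$ put
\[
D_{t,v}=\sup_{s\in\R}\Big|\sum_{i=t-2v+1}^{t-v}\big(\one[y_i\le s]-\one[y_{i+v}\le s]\big)\Big|,\qquad L_t=\log(t/\beta).
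\]
Let $C_1$ be a sufficiently large absolute constant.

\begin{algorithm}[ht]
\caption{\Online$(X,\eps,\beta)$}
\begin{algorithmic}
\State \textbf{Input:} data stream $X$, privacy parameter $\eps$, failure probability $\beta$.
\State Sample $\nu_0\sim\Lap(2/\eps)$.
\For{$t=2,3,\dots$, on arrival of $x_{2t}$}
\State Compute $f_t=\max_{1\le v\le t/2}\{D_{t,v}-C_1(\sqrt{vL_t}+L_t/\eps)\}$ and sample $\nu_t\sim\Lap(4/\eps)$.
\State If $f_t+\nu_t>\nu_0$, output $2\cdot\Rank((z_1,\dots,z_t),\eps)$ and halt.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.online}
\Online\ is $\eps$-differentially private. If there is no change, it halts with probability at most $\beta$. There is an absolute constant $C_2$ such that if $k^*\rho\ge C_2\log(k^*/\beta)$, then with probability at least $1-\beta$ it halts at a time in $(k^*,\,k^*+C_2\rho^{-1}\log(k^*/\beta)]$ and has error at most $C_2\rho^{-1}\log(1/\beta)$.
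\end{theorem}

\begin{proof}
Let $T$ be the value of $t$ on halting. An odd-indexed point affects the output only through $T$, which is private by Theorem~\ref{thm.dp}(c). An even-indexed point does not affect $T$, and the estimate given $T$ is private by Theorem~\ref{thm.priv}.

For accuracy, let $k_y=\lceil k^*/2\rceil$. Let $n_{t,v}$ count the terms of $D_{t,v}$ with $i\le k_y<i+v$; it is zero if there is no change. The sum in $D_{t,v}$ has independent terms and mean $n_{t,v}(F_0(s)-F_1(s))$. Symmetrization and the threshold case of Lemma~\ref{lem.sign}, rescaled to $\lambda=1$, give $\E e^{\theta|D_{t,v}-\kappa n_{t,v}|}\le4e^{8\theta^2v}$ for $\theta\ge0$. By a union bound, there is an absolute $C'$ such that with probability at least $1-\beta/2$,
\begin{equation}\label{eq.good}
|D_{t,v}-\kappa n_{t,v}|\le C'\sqrt{vL_t}\quad\text{and}\quad|\nu_0|+|\nu_t|\le C'L_t/\eps\qquad\text{for all }t,v .
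\end{equation}

Assume \eqref{eq.good}. If the algorithm halts, then some $v$ has $\kappa n_{T,v}\ge(C_1-C')(\sqrt{vL_T}+L_T/\eps)$. This excludes halting when there is no change. Otherwise $0<n_{T,v}\le\min\{v,k_y,T-k_y\}$, so
\[
\min\{k_y,T-k_y\}\ge(C_1-C')L_T/\rho .
\]
In particular, the algorithm halts after the change. The $z_i$ are independent of $T$ and of the event \eqref{eq.good}, and their change-point is $\lfloor k^*/2\rfloor$. For the sample $z_1,\dots,z_T$ we have $\Lambda\le\log\log(16T)\le2L_T$. So for large $C_1$, Theorem~\ref{thm.acc}(a) applies with failure probability $\beta/2$ and gives the error bound.

For the delay, take $v=\lceil C_3\rho^{-1}\log(k^*/\beta)\rceil$ and $t=k_y+v$, with $C_3$ large compared to $C_1$. For large $C_2$ we have $v\le k_y$. Then $n_{t,v}=v$ and $L_t\le2\log(k^*/\beta)$, so $\kappa v>(C_1+C')(\sqrt{vL_t}+L_t/\eps)$. By \eqref{eq.good}, $T\le t$.
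\end{proof}

\section{Lower bounds}\label{s.lower}

Our lower bounds for private algorithms rest on one change of measure. It combines a $\chi^2$ bound with a coupling, following \cite{CKMSU}.

\begin{lemma}\label{lem.change}
Let $\mathbb P$ and $\mathbb Q$ be product distributions that agree in all but $t$ coordinates. In each of those coordinates, suppose that one has the factor $P_0$ and the other has $P_1$. For every $\eps$-differentially private $\cM$ and every event $S$,
\[
\mathbb P[\cM\in S]\ge e^{-23tI}\,\mathbb Q[\cM\in S]^4 .
\]
\end{lemma}

\begin{proof}
In a differing coordinate, let $p$ and $q$ be the densities under $\mathbb P$ and $\mathbb Q$. Put $\Omega=\{|p-q|\le\eps(p+q)/5\}$ and $h=(q-p)\one_\Omega$. On $\Omega$ we have $|h|\le p/2$ and $p+q\le5p/2$. Hence $r=p+h-p\int h$ is a probability density. Using also $|\int h|\le\int_{\Omega^c}|p-q|$, we get
\[
\chi^2(r\,\|\,p)\le\int_\Omega\frac{h^2}p\le\frac52I,\qquad\mathrm{TV}(r,q)\le\int_{\Omega^c}|p-q|\le\frac{5I}\eps .
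\]
Let $\mathbb T$ be the product distribution that uses $r$ in each differing coordinate. Cauchy-Schwarz gives $\mathbb T[\cM\in S]^2\le e^{5tI/2}\,\mathbb P[\cM\in S]$.

Couple $X\sim\mathbb T$ and $X'\sim\mathbb Q$ optimally and independently in each coordinate. Their Hamming distance $B$ satisfies $\E e^{\eps B}\le e^{10tI}$, since $e^\eps-1\le2\eps$. With $\varphi(X)=\Pr[\cM(X)\in S\mid X]$, privacy gives $\varphi(X')\le\varphi(X')^{1/2}\le(e^{\eps B}\varphi(X))^{1/2}$. By Cauchy-Schwarz, $\mathbb Q[\cM\in S]^2\le e^{10tI}\,\mathbb T[\cM\in S]$. Combine the two bounds.
\end{proof}

For $\kappa\le1/2$, let $U$ be uniform on $[0,1]$, and let $U_\kappa$ have density $1-2\kappa$ on $[0,1/2)$ and $1+2\kappa$ on $[1/2,1]$. The pair $(U_\kappa,U)$ has Kolmogorov-Smirnov distance $\kappa$, has $a=1/2+\kappa/2$, and has $I\le4\rho$.

\begin{theorem}\label{thm.lower}
Let $\cM$ be $\eps$-differentially private, and put $L=\log(1/(16\beta))$ and $t=\lfloor2\alpha\rfloor+1$.
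\begin{enumerate}
\item[(a)] If, for one fixed pair $(P_0,P_1)$, $\cM$ is $(\alpha,\beta)$-accurate at two change-points that are $t$ apart, then $2\alpha+1\ge L/(23I)$.
\item[(b)] Let $\alpha<n/2-m$. If $\cM$ is $(\alpha,\beta)$-accurate both for $(P_0,P_1)$ with $k^*=m$ and for $(P_1,P_0)$ with $k^*=n-m$, then $m\ge L/(46I)$.
\item[(c)] Fix $\eps$, and let $\psi$ be nondecreasing with $\psi(x)=o(\log\log x)$. There is no $C_0$ for which an $\eps$-differentially private algorithm satisfies Theorem~\ref{thm.acc}(a) with $\psi(\min\{1/\kappa,n/m\})$ in place of $\Lambda$, even for $\beta=1/2$.
\item[(d)] For each $d$ there is a family of pairs, each with $I=2\eps$ and with a $(2d+2)$-step function of gain at least $\eps/2$, such that the following holds. Any algorithm, private or not, that is $(\alpha,1/4)$-accurate on this family at two fixed change-points $t$ apart has $n(2\alpha+1)\ge d/2$.
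\end{enumerate}
\end{theorem}

\begin{proof}
In (a) and (b), the two instances have disjoint sets of accurate outputs, and they differ in $t$ and $2m$ coordinates respectively. Apply Lemma~\ref{lem.change} to the accurate outputs of one instance. They have probability at least $1/2$ under that instance and at most $\beta$ under the other.

For (c) we use a packing argument. Let $T$ be large. For $j\in[T]$ put
\[
\kappa_j=4^{-j},\qquad\rho_j=\min\{\kappa_j^2,\eps\kappa_j\},\qquad m_j=\lfloor(\log T)/(200\rho_j)\rfloor,\qquad n=2m_T .
\]
Instance $j$ has the pair $(U_{\kappa_j},U)$ and $k^*=m_j$. Since $\psi(4^T)=o(\log T)$, for large $T$ every instance meets the modified hypothesis, and the promised error is at most $m_j/2$. Also $m_{j+1}>3m_j$, so the intervals $[m_j/2,3m_j/2]$ are disjoint. By Lemma~\ref{lem.change}, when all the data come from $U$ the output lies in each interval with probability at least $e^{-92\rho_jm_j}/16\ge T^{-1/2}/16$. These probabilities sum to more than $1$, a contradiction.

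For (d), divide $[0,1)$ into $d$ equal cells. Assign one half of each cell to $P_0$ and the other half to $P_1$, and let each distribution be uniform on its halves. Then $I=2\eps$, and the function equal to $\pm\eps/2$ on the two supports has gain at least $\eps/2$.

Choose the assignments by independent fair coins. The cells containing the data points are independent and uniform for every $k^*$. With probability at least $1-tn/d$, none of the $t$ points between the two change-points shares its cell with another point. On that event the two data distributions, averaged over the coins, coincide. Their total variation distance is thus at most $tn/d$, while accuracy forces it to be at least $1/2$.
\end{proof}

Once $\beta$ is below an absolute constant, part (a) matches Corollary~\ref{cor.inst} for every pair. Applied to $(U_\kappa,U)$, it also matches the error in Theorem~\ref{thm.acc}(a), whether the change is measured by $\kappa$ or by $a-1/2$. Parts (b) and (c) show that both terms in the hypothesis of Theorem~\ref{thm.acc}(a) are needed.

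Part (d) shows that Corollary~\ref{cor.inst} cannot hold with a threshold depending only on $I$ and $\beta$. For constant $\eps$, the instance-optimal error can require $n=\Omega(d)$, while $O(d\log d)$ points on each side of the change suffice at constant $\beta$. We have not determined whether the factor $\log m$ in Theorem~\ref{thm.acc}(b) is necessary, or the best joint dependence of that hypothesis on $d$ and $\eps$.

\end{document}
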